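\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{A short proof of the phase transitions for the\\
cavity approach to the clique problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Gaudilli\`ere, Scoppola,
Scoppola and Viale on the phase diagram of the cavity algorithm on random graphs.
Self-averaging comes from a count of vertex degrees, and the low temperature
transition from one fractional moment.
\end{abstract}

\tableofcontents

\section{Introduction}

The clique problem asks for a largest set of pairwise adjacent vertices in a graph.
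In the Erd\H{o}s--R\'enyi graph with $n$ vertices and fixed density $p$ such a set
has about $2\log_{1/p}n$ elements \cite{BE}, twice as many as a greedy search finds.

Iovanella, Scoppola and Scoppola \cite{ISS} proposed to look for cliques with a
Markov chain on the sets of $k$ vertices, the \emph{cavity algorithm}. A step may
replace the whole set. An inverse temperature $\beta$ penalizes the missing edges
between the old set and the new one, and a field $h$ penalizes each replaced vertex.

Gaudilli\`ere, Scoppola, Scoppola and Viale \cite{GSSV} determined the equilibrium
behavior of this chain on random graphs. The partition function is self-averaging and
there are two phase transitions. A first order line separates a phase where
consecutive configurations coincide from a phase where they are disjoint. Inside the
latter, the entropy of the invariant measure ceases to be maximal below a critical
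temperature.

Their proof, the only one we know of, has two long parts. The second moment is expanded
in nine intersection numbers and then maximized over a polyhedron. The entropy is
obtained by constructing typical sets, estimating the degeneracy of every level of the
cavity field, and solving a variational problem for a Fermi gas.

Here both parts are replaced. For the variance, the triangle inequality in $L^2$ lets
us treat one value of the overlap at a time, and the Cauchy--Schwarz inequality on each
edge separates the two replicas. What remains is to add up the degrees in a graph with
two kinds of vertices. For the entropy, the claimed value is the smaller of two trivial
upper bounds: the logarithm of the number of configurations, and the entropy of a pair
of consecutive configurations. A moment of order $1+\theta$ gives the matching lower
bound, on both sides of the critical temperature at once.

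From \cite{GSSV} we keep the decomposition according to the overlap and the observation
that the annealed energy term is a convex parabola. Sorting a second moment by the
number of shared vertices is the classical method for cliques \cite{BE}. Our fractional
moment bound is of Rosenthal type; see \cite{PIS} for such inequalities for sums and
multilinear forms. The device that proves it, conditioning on one term and applying
Jensen's inequality to the rest, is standard for R\'enyi entropies in information
theory, see e.g.\ \cite{HT}. No result of these papers is used in the proof.

We first fix the setting.

\subsection{Random graphs and self-averaging}

Let $p\in(0,1)$. The variables $J_{ij}=J_{ji}$, indexed by the unordered pairs of
distinct positive integers, are independent, equal to $0$ with probability $p$ (the edge
is present) and to $1$ otherwise. We work on $V=\{1,\dots,n\}$ and set
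$c:=k\ln(1/p)/\ln n$. For $\bar c>1$ let
\[
\lambda:=\frac{\ln(1/p)}{\bar c},\qquad
\cS_{\bar c}:=\Big\{(n_k)_{k>0}:\ \lim_{k\to\infty}\frac{\ln n_k}{k}=\lambda\Big\}.
\]
An almost sure statement about $\cS_{\bar c}$ always means that \emph{one} event of
probability one works for all its sequences. As in \cite{GSSV}, a family of random
variables $Y(n,k)$ is \emph{$\bar c$-asymptotically self-averaging} if
$Y(n_k,k)/\E Y(n_k,k)\to1$ almost surely in this sense. All our almost sure statements
come from countably many applications of the following fact.

\begin{lemma}\label{markov}
Let $Y(n,k)\ge0$ be integrable. Almost surely $Y(n,k)\le n^{3/2}\,\E Y(n,k)$ for all
large $k$ and all $n\ge k^4$.
\end{lemma}

\begin{proof}
Use Markov's inequality, $\sum_k\sum_{n\ge k^4}n^{-3/2}<\infty$, and the
Borel--Cantelli lemma.
\end{proof}

Along any sequence of $\cS_{\bar c}$ we have $n\ge k^4$ eventually, and
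$n^{3/2}=e^{O(k)}$.

\subsection{The cavity algorithm}

Let $\cX$ be the family of $k$-subsets of $V$, identified with their indicator
functions. For $h>0$ and $\sigma,\tau\in\cX$ with \emph{overlap} $q=|\sigma\cap\tau|$,
the pair Hamiltonian is $H(\sigma,\tau):=H_0(\sigma,\tau)+h(k-q)$, where
\[
H_0(\sigma,\tau):=\sum_{i\ne j}J_{ij}\sigma_i\tau_j=\sum_{\{i,j\}}m_{ij}J_{ij},
\qquad m_{ij}:=\sigma_i\tau_j+\sigma_j\tau_i\in\{0,1,2\}.
\]
Put
\[
Z:=\sum_{\sigma,\tau\in\cX}e^{-\beta H(\sigma,\tau)},\qquad
\mu_2(\sigma,\tau):=\frac{e^{-\beta H(\sigma,\tau)}}{Z},\qquad
\mu(\sigma):=\sum_{\tau\in\cX}\mu_2(\sigma,\tau).
\]
The algorithm jumps from $\sigma$ to $\tau$ with probability
$\mu_2(\sigma,\tau)/\mu(\sigma)$, and $\mu$ is its invariant measure. We write
$\Ent(\rho):=-\sum_x\rho(x)\ln\rho(x)$ and $S:=\Ent(\mu)$.

\subsection{Results}

Let $f(\beta):=-\ln\E e^{-\beta J_{12}}=-\ln[p+(1-p)e^{-\beta}]$ and
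\[
d:=f(\beta)-\frac{f(2\beta)}2,\qquad \kappa:=f(2\beta)-\frac{f(4\beta)}2,\qquad
\tilde h:=\frac hk,\qquad
\tilde h_c:=\frac1\beta\Big(\frac{\ln(1/p)}c-d\Big).
\]
By Appendix \ref{appf},
\begin{equation}\label{dk}
0<d<\kappa<\tfrac12\ln(1/p)\qquad\text{for }0<\beta<\infty .
\end{equation}
For $\beta=\infty$ these expressions are read as limits. Then $Z$ is the number of
$k$-cliques, $d=\kappa=\frac12\ln(1/p)$, $\tilde h_c=0$ and $\beta f'(2\beta)=0$; we put
$S=0$ if $Z=0$.

The following is Theorem 1.3 of \cite{GSSV} (we refer throughout to the arXiv version),
with a sharper variance bound, and without one endpoint at which the original statement
fails (Remark \ref{endpoint}).

\begin{theorem}\label{main}
Fix $p\in(0,1)$, $\beta\in(0,\infty]$ and $\tilde h>0$.
\begin{itemize}
\item[i)] Let $k\to\infty$ with $k=o(n)$ and $\tilde h-\tilde h_c$ bounded away from
$0$, for instance along any sequence of $\cS_{\bar c}$ with $\bar c>1$ and
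$\tilde h\ne\tilde h_{\bar c}$. Then
\begin{equation}\label{lnZ}
\ln\E Z=\begin{cases}
k^2\frac{\ln(1/p)}c+k-f(2\beta)\frac{k(k-1)}2-k\ln k+o(k)
 &\text{if }\tilde h>\tilde h_c,\\[3pt]
2k^2\frac{\ln(1/p)}c+2k-\beta\tilde hk^2-f(\beta)k^2-2k\ln k+o(k)
 &\text{if }\tilde h<\tilde h_c.
\end{cases}
\end{equation}
\item[ii)] There is a constant $K$, depending only on $p$ and $\beta$, such that
\begin{equation}\label{var}
\frac{\var Z}{(\E Z)^2}\le K\,\frac{k^4}{n^2}
\qquad\text{whenever}\qquad n\ge8k^2e^{\kappa(k+2)} .
\end{equation}
For large $k$ this covers all $c\in(1,2]$ simultaneously if $\beta<\infty$, and all
$c\in(1,c_0]$, for any given $c_0<2$, if $\beta=\infty$.
\end{itemize}
Suppose now that $\bar c\in(1,2]$ and $(\beta,\bar c)\ne(\infty,2)$, or more generally
that $\bar c>1$ and $\kappa<\lambda$. Then $Z$ is $\bar c$-asymptotically
self-averaging, and for $\tilde h\neq\tilde h_{\bar c}$ the following holds almost surely
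along all sequences of $\cS_{\bar c}$.
\begin{itemize}
\item[iii)] The line $\tilde h=\tilde h_{\bar c}$ is a line of first order transition:
\begin{equation}\label{phi}
\frac{\ln Z}{k^2}\to\varphi:=
\max\Big\{\lambda-\frac{f(2\beta)}2,\ 2\lambda-f(\beta)-\beta\tilde h\Big\},
\end{equation}
and for every $\delta>0$
\begin{align*}
\mu_2\big(\sigma=\tau,\ |k^{-2}H-f'(2\beta)|<\delta\big)&\to1
 &&\text{if }\tilde h>\tilde h_{\bar c},\\
\mu_2\big(\sigma\cap\tau=\emptyset,\ |k^{-2}H-f'(\beta)-\tilde h|<\delta\big)&\to1
 &&\text{if }\tilde h<\tilde h_{\bar c}.
\end{align*}
\item[iv)] The function $C(\beta):=\lambda-f(\beta)+\beta f'(\beta)$ has a unique
positive zero $\beta_{\bar c}$, and $S/k^2$ converges to
\[
\bar s=\begin{cases}
\lambda-\frac12f(2\beta)+\beta f'(2\beta)
 &\text{in region (A): }\tilde h>\tilde h_{\bar c},\\
2\lambda-f(\beta)+\beta f'(\beta)
 &\text{in region (B): }\tilde h<\tilde h_{\bar c},\ \beta>\beta_{\bar c},\\
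\lambda
 &\text{in region (C): }\tilde h<\tilde h_{\bar c},\ \beta\le\beta_{\bar c}.
\end{cases}
\]
Moreover $S$ is $\bar c$-asymptotically self-averaging. The function $\bar s$ jumps
across $\tilde h=\tilde h_{\bar c}$, and below this line its derivative in the
temperature jumps at $T_{\bar c}=1/\beta_{\bar c}$. In (C) it takes the largest possible
value, $\lambda=\lim k^{-2}\ln|\cX|$.
\end{itemize}
\end{theorem}

\begin{remark}\label{endpoint}
The statement in \cite{GSSV} formally includes $(\beta,\bar c)=(\infty,2)$, but there
only i) is true. Take $p^{-k/2}\le n_k\le2p^{-k/2}$, so that $c\le2$ and $c\to2$. Then
$\E Z=\binom{n_k}kp^{k(k-1)/2}\le(2/\sqrt p)^k/k!$ is summable. So almost surely $Z=0$
for large $k$, and $\mu$ is undefined. Also, $Z$ being an integer,
$\var Z/(\E Z)^2\ge1/\E Z-1\to\infty$. Since $n_k$ can be chosen with $c<2$, the example
also shows that $c_0$ is needed in ii).
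\end{remark}

\begin{remark}
For $\bar c>2$, the condition $\kappa<\lambda$ is the high temperature condition of
\cite[Remark 1.5]{GSSV}. Item iii) is printed there without a range for $c$, and is
deduced from self-averaging, as it is here. Its annealed form,
$k^{-2}\ln\E Z\to\varphi$, holds for every $\bar c>1$ by i).
\end{remark}

\noindent{\bf Notation:} $\Sigma_q$ is the set of pairs $x=(\sigma,\tau)$ with overlap
$q$, and
\[
Z_q:=\sum_{x\in\Sigma_q}e^{-\beta H(x)},\qquad z_q:=\E Z_q .
\]
Along a sequence of $\cS_{\bar c}$ we write $n$ for $n_k$.

\section{The annealed partition function}\label{annealed}

For $x\in\Sigma_q$, the multiplicity $m_{ij}$ equals $2$ on $\binom q2$ pairs $\{i,j\}$
and $1$ on $2q(k-q)+(k-q)^2=k^2-q^2$ pairs. Hence $\E e^{-\beta H(x)}=e^{\Phi(q)}$ and
$z_q=|\Sigma_q|e^{\Phi(q)}$, where
\[
\Phi(q)=-\beta h(k-q)-f(\beta)(k^2-q^2)-f(2\beta)\binom q2,\qquad
|\Sigma_q|=\binom nk\binom kq\binom{n-k}{k-q}.
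\]
The intermediate overlaps are negligible, with a margin that will be used in the next
section.

\begin{lemma}\label{ends}
There are $\varepsilon_k\to0$, depending only on $p$ and $\beta$, such that for $n\ge2k$
\[
\sum_{0<q<k}z_q\,e^{dq(k-q)/2}\le\varepsilon_k\,(z_0+z_k).
\]
\end{lemma}

\begin{proof}
For $\beta=\infty$ the sum vanishes, so let $\beta<\infty$. Since $\Phi$ is quadratic
with leading coefficient $d$,
\[
\Phi(q)=(1-\tfrac qk)\Phi(0)+\tfrac qk\Phi(k)-dq(k-q).
\]
The factors in $\binom{n-k}j/\binom kj=\prod_{i=0}^{j-1}\frac{n-k-i}{k-i}$ are
nondecreasing in $i$, so $\binom{n-k}j\le\binom kj\binom{n-k}k^{j/k}$. With $j=k-q$ these
two facts give
\[
z_q\le\binom kq^2e^{-dq(k-q)}\,z_0^{1-q/k}z_k^{q/k}
\le\binom kq^2e^{-dq(k-q)}(z_0+z_k).
\]
If $r=\min(q,k-q)$, then $\binom kq\le k^r$ and $q(k-q)\ge rk/2$. So we can take
$\varepsilon_k=2\sum_{r=1}^k(k^2e^{-dk/4})^r$.
\end{proof}

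In particular $\E Z=(1+o(1))(z_0+z_k)$. If $k=o(n)$, both $\ln\binom nk$ and
$\ln\binom{n-k}k$ equal $k\ln n-k\ln k+k+o(k)$, so the two lines of \eqref{lnZ} are
$\ln z_k$ and $\ln z_0$ respectively. Finally $z_0=0$ if $\beta=\infty$, and otherwise
\begin{equation}\label{ratio}
\ln(z_0/z_k)=\beta k^2(\tilde h_c-\tilde h)+O(k\ln k).
\end{equation}
This proves i).

\section{The asymptotic self-averaging of $Z$}

\subsection{The second moment at fixed overlap}

\begin{lemma}\label{sector}
If $n\ge8k^2e^{\kappa(k+2)}$, then for $0\le q\le k$
\[
\var Z_q\le32e^{4\kappa}\,\frac{k^4}{n^2}\,z_q^2\,e^{dq(k-q)} .
\]
\end{lemma}

\begin{proof}
We may assume $z_q>0$. For $x=(\sigma,\tau)\in\Sigma_q$, the normalized weight
$w_x:=e^{-\beta H(x)-\Phi(q)}$ is a product of independent factors of mean one,
\[
w_x=\prod_{\{i,j\}}w_{x,ij},\qquad
w_{x,ij}:=\frac{e^{-\beta m_{ij}J_{ij}}}{\E e^{-\beta m_{ij}J_{ij}}},\qquad
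\E w_{x,ij}^2=e^{2\gamma_{ij}(x)} .
\]
Here $\gamma_{ij}(x)=0,d,\kappa$ for $m_{ij}=0,1,2$ respectively, and $w_{x,ij}=1$ if
$m_{ij}=0$.

Let $y=(\sigma',\tau')\in\Sigma_q$, $U:=(\sigma\cup\tau)\cap(\sigma'\cup\tau')$ and
$g:=|U|$. Unless $\{i,j\}\subset U$, one of $w_{x,ij},w_{y,ij}$ equals $1$. Thus $w_x$
and $w_y$ are independent if $g\le1$. In general, the Cauchy--Schwarz inequality on each
pair in $U$ gives
\[
\E w_xw_y\le e^{(D_x+D_y)/2},\qquad
D_x:=\sum_{i\in U}\ \sum_{j\in U\setminus\{i\}}\gamma_{ij}(x).
\]
The inner sum is a weighted degree. Since $d\le\kappa$, it is at most $\kappa g$. Letting
$j$ range over all of $V\setminus\{i\}$, we see that it is also at most
\[
\begin{array}{ll}
dk\le\kappa k&\text{if $i$ lies in just one of }\sigma,\tau,\\[2pt]
\kappa(q-1)+2d(k-q)\le\kappa k+d(k-q)\quad&\text{if $i$ lies in both.}
\end{array}
\]
Only $q$ vertices lie in both. Therefore, for $g\ge2$,
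\[
D_x-dq(k-q)\le\kappa g\min(g,k)\le\kappa\big(2g+(g-2)k\big)=4\kappa+\kappa(k+2)(g-2),
\]
and the same bound holds for $D_y$.

Now $\var Z_q/z_q^2$ is the average of $\E w_xw_y-1$ over independent uniform
$x,y\in\Sigma_q$. The set $\sigma'\cup\tau'$ is then uniform among the sets of size
$2k-q$, so $|U|=g$ has probability at most $\binom{2k}g(2k/n)^g\le(4k^2/n)^g$. Hence
\[
\frac{\var Z_q}{z_q^2}\le e^{dq(k-q)+4\kappa}\Big(\frac{4k^2}n\Big)^2
\sum_{g\ge2}\Big(\frac{4k^2e^{\kappa(k+2)}}n\Big)^{g-2},
\]
and the geometric series is at most $2$.
\end{proof}

\subsection{Self-averaging}

By the triangle inequality in $L^2$ and Lemmas \ref{sector} and \ref{ends},
\[
\sqrt{\var Z}\le\sum_{q=0}^k\sqrt{\var Z_q}
\le6e^{2\kappa}\frac{k^2}n\sum_{q=0}^kz_qe^{dq(k-q)/2}
\le6e^{2\kappa}(1+\varepsilon_k)\frac{k^2}n\,\E Z .
\]
This is \eqref{var}. The inequality $c\le c_0$ means $n\ge e^{k\ln(1/p)/c_0}$, which
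implies the condition in \eqref{var} for large $k$ as soon as $\kappa<\ln(1/p)/c_0$. By
\eqref{dk} we can take $c_0=2$ if $\beta<\infty$, and any $c_0<2$ will do if
$\beta=\infty$. This proves ii).

From now on we assume $\kappa<\lambda$, so that every sequence of $\cS_{\bar c}$
eventually satisfies the condition in \eqref{var}. Lemma \ref{markov}, applied to
$(Z-\E Z)^2$, gives almost surely
\begin{equation}\label{sa}
(Z/\E Z-1)^2\le Kk^4n^{-1/2}\to0 .
\end{equation}
So $Z$ is $\bar c$-asymptotically self-averaging.

\section{Phase transition across $\tilde h_{\bar c}$}\label{first}

In this section and the next, all estimates hold almost surely for large $k$ along the
sequences of $\cS_{\bar c}$.

The limit \eqref{phi} follows from i) and \eqref{sa}. For $\beta<\infty$ the two terms of
the maximum differ by $\beta(\tilde h-\tilde h_{\bar c})$. So $\varphi$ is continuous,
while $\partial\varphi/\partial\tilde h$ jumps from $-\beta$ to $0$ at
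$\tilde h_{\bar c}=(\lambda-d)/\beta>0$.

To describe the two phases, set
\[
(q,m,M):=\begin{cases}
\big(k,\,2,\,\binom k2\big)&\text{if }\tilde h>\tilde h_{\bar c},\\
(0,\,1,\,k^2)&\text{if }\tilde h<\tilde h_{\bar c},
\end{cases}
\qquad u:=f'(m\beta),\qquad \nu:=\mu_2(\,\cdot\mid\Sigma_q).
\]
We have $z_q/\E Z\to1$ by Lemma \ref{ends} and \eqref{ratio}. Since $q(k-q)=0$, Lemma
\ref{sector} shows that the argument for \eqref{sa} applies to $Z_q$ as well. Thus
\begin{equation}\label{dominant}
Z_q/z_q\to1,\qquad \mu_2(\Sigma_q)=Z_q/Z\to1 .
\end{equation}
On $\Sigma_q$ we have $H=H_0+\tilde hk(k-q)$, so iii) will follow from
\begin{equation}\label{energy}
\nu\big(|H_0-uk^2|\ge\delta k^2\big)\le e^{-\delta^2k^2+O(k)}
\qquad\text{for all rational }\delta>0 .
\end{equation}
For $\beta=\infty$ this is trivial, as $H_0=u=0$ on the support of $\nu$. Let
$\beta<\infty$. For $x\in\Sigma_q$, $H_0(x)$ is $m$ times a sum of $M$ distinct variables
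$J_{ij}$. So for real $t$
\[
\E\sum_{x\in\Sigma_q}e^{-\beta H(x)}e^{t(uk^2-H_0(x))}
=z_q\,e^{tuk^2-M[f(m\beta+mt)-f(m\beta)]}\le z_q\,e^{t^2k^2/4+O(k)},
\]
by Taylor's formula with $|f''|\le\frac14$, and because $mM=k^2+O(k)$ and $m\le2$. Taking
$t=\pm2\delta$, Lemma \ref{markov} and \eqref{dominant} bound the $\nu$-mean of
$e^{\pm2\delta(uk^2-H_0)}$ by $e^{\delta^2k^2+O(k)}$. Markov's inequality gives
\eqref{energy}, and iii) is proved.

\section{The low temperature phase transition}

We keep $q$ and $\nu$ as in Section \ref{first}. We first compute the entropy of $\nu$,
which settles region (A) and gives the upper bound in (B) and (C). We then prove the lower
bound.

\subsection{Entropy of the pair measure}

Let $\nu_1$ be the first marginal of $\nu$. By \eqref{dominant},
$\mu=(1-\eta)\nu_1+\eta\rho$ for some probability measure $\rho$ on $\cX$, with
$\eta\to0$. The entropy of this mixture differs from
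$(1-\eta)\Ent(\nu_1)+\eta\Ent(\rho)$ by at most $\ln2$, and entropies on $\cX$ are at
most $\ln|\cX|=\lambda k^2+o(k^2)$. So
\begin{equation}\label{mix}
S=\Ent(\nu_1)+o(k^2).
\end{equation}
On the other hand $\Ent(\nu)=\ln Z_q+\nu(\beta H)$, the last term being $0$ if
$\beta=\infty$. Since $0\le H_0\le k^2$, equations \eqref{phi}, \eqref{dominant} and
\eqref{energy} give
\[
\frac{\Ent(\nu)}{k^2}\to\begin{cases}
\lambda-\frac12f(2\beta)+\beta f'(2\beta)&\text{if }\tilde h>\tilde h_{\bar c},\\
2\lambda-f(\beta)+\beta f'(\beta)=\lambda+C(\beta)&\text{if }\tilde h<\tilde h_{\bar c}.
\end{cases}
\]
In the first case $\nu$ lives on the diagonal, so $\Ent(\nu_1)=\Ent(\nu)$ and we have the
limit in (A). In the second case, $\Ent(\nu_1)\le\min\{\ln|\cX|,\Ent(\nu)\}$ gives
\begin{equation}\label{upper}
\limsup S/k^2\le\lambda+\min\{0,C(\beta)\}.
\end{equation}

\subsection{Entropy of the marginal measure}

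Let $\tilde h<\tilde h_{\bar c}$, so that $q=0$ and $\beta<\infty$. We use the following
inequality, proved in Appendix \ref{appfrac}.

\begin{lemma}\label{frac}
Let $(\xi_i)$ be at most $n$ independent copies of a bounded variable $\xi\ge0$. Let
$a:=n\E\xi$ and $R:=\sum_{|\tau|=k}\prod_{i\in\tau}\xi_i$. Then for $\theta\in(0,1]$
\[
\E R^{1+\theta}\le\big(a^{1+\theta}+n\E\xi^{1+\theta}\big)^k .
\]
\end{lemma}

For fixed $\sigma$, the variables $\xi_i:=\exp\{-\beta(h+\sum_{j\in\sigma}J_{ij})\}$,
$i\in V\setminus\sigma$, are independent and identically distributed, with
$\E\xi^s=e^{-k[s\beta\tilde h+f(s\beta)]}$. Call $R_\sigma$ the corresponding sum $R$.
Then $\nu_1(\sigma)=R_\sigma/Z_0$, and $Z_0=(na)^ke^{o(k^2)}$ by \eqref{phi} and
\eqref{dominant}. Moreover
\[
\frac{n\E\xi^{1+\theta}}{a^{1+\theta}}=e^{-\theta k(C_\theta+o(1))},\qquad
C_\theta:=\lambda-f(\beta)+\frac{f(\beta+\theta\beta)-f(\beta)}\theta .
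\]
Fix a rational $\theta\in(0,1]$. Lemma \ref{markov} applied to
$\sum_\sigma R_\sigma^{1+\theta}$, together with Lemma \ref{frac}, gives
\[
\sum_\sigma\nu_1(\sigma)^{1+\theta}
\le e^{o(k^2)}\,\frac{n^k\big(a^{1+\theta}+n\E\xi^{1+\theta}\big)^k}{(na)^{(1+\theta)k}}
=e^{-\theta k^2[\lambda+\min\{0,C_\theta\}+o(1)]}.
\]
By Jensen's inequality $\Ent(\nu_1)\ge-\frac1\theta\ln\sum_\sigma\nu_1(\sigma)^{1+\theta}$.
As $\theta\downarrow0$ we have $C_\theta\to C(\beta)$, so by \eqref{mix}
\begin{equation}\label{lower}
\liminf S/k^2\ge\lambda+\min\{0,C(\beta)\}.
\end{equation}

\subsection{Conclusion}

Write $I(\beta):=f(\beta)-\beta f'(\beta)$, so that $C=\lambda-I$. By Appendix
\ref{appf}, $C$ has negative derivative and goes from $\lambda>0$ to
$\lambda-\ln(1/p)<0$. It therefore has a unique zero $\beta_{\bar c}$, which is simple.
Hence \eqref{upper} and \eqref{lower} give the limits in (B) and (C), and the derivative
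of $\bar s$ jumps at $\beta_{\bar c}$.

The three expressions for $\bar s$ are $s_A=\lambda-\frac12I(2\beta)$,
$s_B=2\lambda-I(\beta)$ and $s_C=\lambda$. Since $0<I(\beta)\le I(2\beta)\le2\kappa$,
\[
s_A\ge\lambda-\kappa>0,\qquad s_B\ge2s_A>s_A,\qquad s_C>s_A .
\]
So $\bar s$ is positive, and it jumps at every point of the line
$\tilde h=\tilde h_{\bar c}$. Finally $0\le S/k^2\le(\ln n)/k$, so $\E S/k^2\to\bar s$ by
dominated convergence, and $S/\E S\to1$ almost surely. This completes the proof of
Theorem \ref{main}.\qed

\appendix

\section{The function $f(\beta)$}\label{appf}

We have $f(0)=0$, $f(\infty)=\ln(1/p)$ and, on the whole real line,
\[
f'(\beta)=\frac{(1-p)e^{-\beta}}{p+(1-p)e^{-\beta}}\in(0,1),\qquad
f''=-f'(1-f')\in[-\tfrac14,0).
\]
For $\beta>0$ the function $f(\beta)-\frac12f(2\beta)$ has derivative
$f'(\beta)-f'(2\beta)>0$, so it increases strictly from $0$ to $\frac12\ln(1/p)$. Its
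values at $\beta$ and $2\beta$ are $d$ and $\kappa$, which gives \eqref{dk}. Likewise
$I'(\beta)=-\beta f''(\beta)>0$, so $I$ increases from $0$ to $\ln(1/p)$. By concavity
$f(4\beta)\le f(2\beta)+2\beta f'(2\beta)$, which is the inequality $I(2\beta)\le2\kappa$.

\section{Proof of Lemma \ref{frac}}\label{appfrac}

Write $\xi_A:=\prod_{i\in A}\xi_i$ and fix a $k$-set $\tau$. For each $A\subset\tau$, at
most $n^{k-|A|}$ of the $k$-sets meet $\tau$ exactly in $A$. Hence
\[
\E\big[R\mid(\xi_i)_{i\in\tau}\big]\le\sum_{A\subset\tau}\xi_A\,a^{k-|A|}
=\prod_{i\in\tau}(a+\xi_i).
\]
By the conditional Jensen inequality and $(a+\xi)^\theta\le a^\theta+\xi^\theta$,
\[
\E\big[\xi_\tau R^\theta\big]\le\big(\E[\xi(a+\xi)^\theta]\big)^k
\le\big(a^\theta\E\xi+\E\xi^{1+\theta}\big)^k .
\]
Summing over the at most $n^k$ sets $\tau$ gives the lemma.\qed

\end{document}
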